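\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\tikzset{web/.style={baseline=3pt,xscale=.45,yscale=.55,very thick,font=\scriptsize},
  overstrand/.style={preaction={draw=white,line width=5pt}}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ts}{\mathbf{t}}
\newcommand{\eps}{\epsilon}
\newcommand{\Pb}{\overline{P}}
\newcommand{\MCS}{\mathrm{MCS}}
\newcommand{\MCCS}{\mathrm{MCCS}}
\newcommand{\MCSmin}{\mathsf{MCS}}
\newcommand{\SSBim}{\mathrm{SSBim}}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
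\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\begin{document}

\title{A short proof of the skein relation for singular Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hogancamp, Rose and Wedrich categorified the skein relation of the HOMFLYPT
invariant with one-column colors. We give a short proof of their theorem. After
a crossing is removed, both sides of the relation come from projective
resolutions over the KLR algebra of $\mathfrak{sl}_3$. The relation then comes
from a filtration of one explicit module, a quotient of the polynomial
representation. The proof uses no thick calculus and no model for the colored
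full twist.
\end{abstract}

\maketitle

\section{Introduction}

In the Hecke algebra, a positive and a negative crossing differ by $q-q^{-1}$
times the identity. This skein relation governs the HOMFLYPT polynomial. In the
construction of triply graded link homology from Soergel bimodules \cite{Kh},
crossings become complexes and the relation becomes a statement about a cone.
Namely, there is a chain map from the positive crossing to the negative one
whose cone is, up to shift and homotopy, the two-term Koszul complex of
$x_1-x_2$ acting on the identity bimodule.

When strands are colored by one-column Young diagrams, crossings are represented
by Rickard complexes \cite{CR,MSV,WW} of singular Soergel bimodules \cite{Wil}.
Hogancamp, Rose and Wedrich \cite{HRW} found the skein relation in this setting.
It involves the complexes of the braided webs
\[
\MCCS^s_{a,b}=
\begin{tikzpicture}[web]
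\draw (1.3,1) to[out=230,in=0] (0,0);
\draw[overstrand] (2,0) to[out=180,in=0] (0,.6) to[out=180,in=0] (-2,0);
\draw[overstrand] (0,0) to[out=180,in=310] (-1.3,1);
\draw (2,1)--(1.3,1) to[out=150,in=30] node[above]{$s$} (-1.3,1)--(-2,1);
\node[right] at (2,0) {$a$}; \node[right] at (2,1) {$b$};
\node[left] at (-2,0) {$a$}; \node[left] at (-2,1) {$b$};
\end{tikzpicture}
\qquad\text{and}\qquad
\MCS_{a,b}=
\begin{tikzpicture}[web]
\draw (2,1) to[out=180,in=35] (-1.2,0);
\draw[overstrand] (1.2,0) to[out=145,in=0] (-2,1);
\draw (2,0)-- node[below]{$a-b$} (-2,0);
\node[right] at (2,0) {$a$}; \node[right] at (2,1) {$b$};
\node[left] at (-2,0) {$a$}; \node[left] at (-2,1) {$b$};
\end{tikzpicture}.
\]
The first is called a \emph{threaded digon}, and the second is zero when $a<b$.
Let $K$ denote the Koszul construction that identifies the symmetric
polynomials at the two $b$-colored endpoints.

\begin{thm}[{\cite[Theorems 1.1 and 3.4]{HRW}}]\label{thm:intro}
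For all $a,b\geq 0$, the complex $\qq^{b(a-b-1)}\ts^bK(\MCS_{a,b})$ is homotopy
equivalent to a one-sided twisted complex
\[
\Big(\MCCS^0_{a,b}\longrightarrow \qq^{b-1}\ts\,\MCCS^1_{a,b}\longrightarrow
\cdots\longrightarrow \qq^{b(b-1)}\ts^b\,\MCCS^b_{a,b}\Big).
\]
\end{thm}

The precise statement is Theorem~\ref{thm:main}. The only earlier proof we know
is the original one. It replaces $\MCS_{a,b}$ by a shifted Rickard complex,
changes basis in the Koszul complex to expose a filtration, and identifies the
subquotients by matching differentials in thick calculus. On the way it proves a
uniqueness theorem for Rickard complexes and a version of the Beliakova--Habiro
conjecture \cite{BH} on the full twist.

We keep the idea of filtering the Koszul complex, but we filter a module instead.
Remove one crossing from each side of the relation. What remains describes ways
of moving $b$ units of color across an $a$-colored strand. All rungs of the
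corresponding three-strand ladders point the same way, so these complexes come
from complexes of projective modules over the Khovanov--Lauda--Rouquier (KLR)
algebra of $\mathfrak{sl}_3$. There they are \emph{resolutions}. The two
crossings of a $1$-colored strand with an $a$-colored strand resolve the
modules $\Delta_+$ and $\Delta_-$, each a polynomial ring in one variable. The
Koszul complex resolves a quotient $\Pb$ of the polynomial representation. The
skein relation is the following statement, in which $a$ does not appear and
$\circ$ is the induction product.

\begin{thm}\label{thm:introfilt}
The module $\Pb$ has a decreasing filtration whose subquotients
$N_0,\dots,N_b$ satisfy
$[s]![b-s]!\cdot N_s\cong\qq^{sb}\,\Delta_-^{\circ s}\circ\Delta_+^{\circ(b-s)}$.
\end{thm}

The $s$-th step of the filtration is generated by the words $1^r2^b1^{b-r}$ with
$r\geq s$. Its subquotients are found from a count of shuffles and the identity
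$\prod_j(x_s-x_j)=0$.

\begin{exa}(1-colored case)
For $b=1$ we have $\Pb=\Q[z]\cdot 21\oplus\Q[z]\cdot 12$. The KLR crossing sends
the word $21$ to $12$, and it sends $12$ to zero. This gives an exact sequence
$0\to\qq\Delta_-\to\Pb\to\Delta_+\to0$. For $a=1$, passing to resolutions yields
the uncolored relation recalled above.
\end{exa}

\begin{rem}
Several ingredients are due to others. The $\Delta_\pm$ are standard modules in
the sense of Kato \cite{Kat} and Brundan--Kleshchev--McNamara \cite{BKM}. The
fact that $\Delta_\pm^{\circ b}$ is a sum of $[b]!$ copies of one module, which
we recover for $s=0$ and $s=b$, is in \cite{BKM}, and resolutions of these divided
powers are constructed in \cite{BKS}. Sto\v{s}i\'c \cite{Sto} studied the
projective modules for $\mathfrak{sl}_3$ and the complexes that lift the higher
Serre relations. Crossings are written as one-directional ladders in \cite{Tub}.
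The device of splitting a thick strand and then cancelling a quantum factorial
is taken from \cite{CK,Cau}. What we add is Theorem~\ref{thm:introfilt} and the
observation that it implies Theorem~\ref{thm:intro}.
\end{rem}

\begin{rem}
We do not reprove the explicit description of the full twist in
\cite[Theorem 3.24]{HRW}, which Wang \cite{Wan} has extended to all two-strand
braids. One point of this paper is that the skein relation does not depend on
it. The introduction of \cite{HRW} also states the relation with $\MCS_{a,b}$
replaced by a shifted Rickard complex. That variant is deduced in
Appendix~\ref{s:shifted}, which is not used elsewhere.
\end{rem}

\begin{conv}
As in \cite{HRW}, the ground field is $\Q$, although nothing in
Section~\ref{s:skein} depends on its characteristic. Modules are graded and
finitely generated, complexes are bounded, and variables have degree $2$. The
functors $\qq$ and $\ts$ raise the internal and the homological degree by one.
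Quantum integers are symmetric in $q$ and $q^{-1}$. For
$f=\sum n_iq^i\in\mathbb{N}[q^{\pm1}]$ we write
$f\cdot X=\bigoplus_i\qq^iX^{\oplus n_i}$.
\end{conv}

\section{Webs, bimodules, and KLR algebras}\label{s:background}

This section fixes notation and states the results that we quote. All of them
predate \cite{HRW}, whose normalizations we follow.

\subsection{Singular Soergel bimodules and webs}

For alphabets $\X_1,\dots,\X_r$, let $\Sym(\X_1|\cdots|\X_r)$ be the ring of
polynomials that are symmetric in each $\X_i$. Define $h_i(\X-\Y)$ by
\[
\sum_{i\geq0} h_i(\X-\Y)u^i=\prod_{y\in\Y}(1-yu)\Big/\prod_{x\in\X}(1-xu).
\]
If $|\X|=|\Y|=b$, then $h_1(\X-\Y),\dots,h_b(\X-\Y)$ generate the same ideal
$J(\X,\Y)\subset\Sym(\X|\Y)$ as the differences $e_i(\X)-e_i(\Y)$ of elementary
symmetric polynomials. The quotient is $\Sym(\X)$, so they form a regular
sequence.

The objects of the monoidal $2$-category $\SSBim$ are tuples $(a_1,\dots,a_r)$
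of nonnegative integers, which stand for the rings $\Sym(\X_1|\cdots|\X_r)$ with
$|\X_i|=a_i$. Zero entries may be erased, and a $1$-morphism that passes through
a negative entry is zero. Composition $\star$ is the tensor product of
bimodules, read from right to left, and $\boxtimes$ is the tensor product over
$\Q$. The $1$-morphisms are generated, under these operations, shifts, sums and
summands, by the \emph{merge} and \emph{split}
\[
M_{k,l}=\qq^{-kl}\Sym(\X|\Y)\colon(k,l)\to(k+l),\qquad
S_{k,l}=\Sym(\X|\Y)\colon(k+l)\to(k,l),
\]
where $|\X|=k$ and $|\Y|=l$. These are drawn as trivalent vertices, and each edge
of the resulting webs carries an alphabet. Merges and splits are associative,
and they satisfy the digon relation
$M_{k,l}\star S_{k,l}\cong\qbinom{k+l}{k}\cdot\one_{k+l}$. The webs with a
single rung are
\begin{align*}
\E^{(k)}\one_{a,b}&=(M_{a,k}\boxtimes\one_{b-k})\star(\one_a\boxtimes S_{k,b-k}),\\
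\F^{(k)}\one_{a,b}&=(\one_{a-k}\boxtimes M_{k,b})\star(S_{a-k,k}\boxtimes\one_b).
\end{align*}
For a $1$-morphism between pairs, $\X_1,\X_2$ denote the outgoing (left)
alphabets and $\X_1',\X_2'$ the incoming (right) ones. Their action commutes
with all bimodule maps.

\subsection{Twisted complexes}

A \emph{one-sided twisted complex} $\tw_\alpha(\bigoplus_{i=0}^nX_i)$ is the sum
of complexes $X_i$, with its differential changed by adding a map $\alpha$ whose
components $\alpha_{j,i}\colon X_i\to X_j$ vanish unless $j>i$. We need two
standard facts.

\begin{lem}[Perturbation, see \cite{Mar}]\label{lem:perturb}
Let $\phi_i\colon X_i\to Y_i$ be homotopy equivalences with homotopy inverses
$\psi_i$. Then a one-sided twisted complex $\tw_\alpha(\bigoplus X_i)$ is
homotopy equivalent to a one-sided twisted complex $\tw_\beta(\bigoplus Y_i)$
with $\beta_{i+1,i}=\phi_{i+1}\alpha_{i+1,i}\psi_i$.
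\end{lem}

\begin{lem}[Cancellation, see {\cite[\S3.2]{Cau}}]\label{lem:cancel}
Let $X,Y$ be complexes over $\SSBim$ and let $0\neq f\in\mathbb{N}[q^{\pm1}]$. If
$f\cdot X\simeq f\cdot Y$, then $X\simeq Y$.
\end{lem}

The latter holds because the bounded homotopy category is Krull--Schmidt and
$\qq$ acts freely on its indecomposables. Its split Grothendieck group is
therefore a free $\mathbb{Z}[q^{\pm1}]$-module.

\subsection{Rickard complexes}

The positive and negative crossings $(a,b)\to(b,a)$ are the Rickard complexes
$C_{a,b}$ and $C^\vee_{a,b}$. Their terms are
$\qq^{-k}\ts^k\F^{(a-k)}\E^{(b-k)}\one_{a,b}$ and
$\qq^{k}\ts^{-k}\F^{(a-k)}\E^{(b-k)}\one_{a,b}$ respectively, for
$0\leq k\leq\min(a,b)$. We need the differentials only when $b=1$. In that case
the bimodules $B=S_{1,a}\star M_{a,1}$ and $B'=\F^{(a-1)}\one_{a,1}$ are
generated by $1$, and up to sign
\begin{equation}\label{eq:thin}
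C_{a,1}=\big(B\xrightarrow{1\mapsto1}\qq^{-1}\ts B'\big),\qquad
C^\vee_{a,1}=\big(\qq\ts^{-1}B'\xrightarrow{1\mapsto x-y}B\big).
\end{equation}
Here $x$ and $y$ are the variables on the outgoing and incoming $1$-colored
strands. Otherwise, Rickard complexes enter only through the usual moves of
braided webs.

\begin{prop}[{\cite{CR,CKL}, \cite[Lemma 5.2]{Cau}, \cite[(4.3), (4.16)]{QR}}]
\label{prop:moves}\leavevmode
\begin{enumerate}
\item The complexes $C_{b,a}$ and $C^\vee_{a,b}$ are inverse up to homotopy.
\item \textup{(Fork slide)} A merge or split slides over or under a strand with
no change of grading. For example,
\[
C_{k+l,a}\star(M_{k,l}\boxtimes\one_a)\simeq(\one_a\boxtimes M_{k,l})\star
(C_{k,a}\boxtimes\one_l)\star(\one_k\boxtimes C_{l,a}).
\]
\item \textup{(Twist)} $M_{l,k}\star C_{k,l}\simeq\qq^{kl}M_{k,l}$ and
$C_{k,l}\star S_{k,l}\simeq\qq^{kl}S_{l,k}$.
\end{enumerate}
\end{prop}

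\subsection{The KLR algebra of \texorpdfstring{$\mathfrak{sl}_3$}{sl(3)}}

We describe the algebra of \cite{KL1,Rou} through its faithful polynomial
representation. Let
\[
V(m,n)=\bigoplus_w\Q[x_1,\dots,x_m,y_1,\dots,y_n]\,w,
\]
where $w$ runs over the words with $m$ letters $1$ and $n$ letters $2$. We attach
$x_i$ to the $i$-th letter $1$ and $y_j$ to the $j$-th letter $2$. The degree of
$w$ is the number $\inv(w)$ of pairs consisting of a $1$ and a later $2$.

\begin{defi}
The \emph{KLR algebra} $R(m,n)$ is the algebra of operators on $V(m,n)$ generated
by the projections $\eps(w)$, multiplication by polynomials, and crossings
$\tau_p$ for $1\leq p<m+n$. If $w'$ is $w$ with positions $p$ and $p+1$
exchanged, then
\[
\tau_p(fw)=\begin{cases}
(\partial f)\,w&\text{if these positions hold equal letters,}\\
f\,w'&\text{if they hold $21$,}\\
(x_i-y_j)f\,w'&\text{if they hold $12$, with variables $x_i,y_j$.}
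\end{cases}
\]
Here $\partial$ is the divided difference in the two variables concerned.
\end{defi}

Crossings of equal letters have degree $-2$. Mixed crossings have degree $1$ and
commute with all $x_i$ and $y_j$. The algebra is Noetherian, and $\Sym(\X|\Y)$
is central in it, where $\X=\{x_i\}$ and $\Y=\{y_j\}$. Put $P(w)=R\eps(w)$.
Concatenation of words gives an induction product $N\circ N'$ of modules, with
$P(w)\circ P(w')=P(ww')$. The divided powers
$P(1^{(k)})=\qq^{-\binom k2}V(k,0)$ and $P(2^{(k)})=\qq^{-\binom k2}V(0,k)$ are
projective.

\begin{prop}[{\cite[\S2]{KL1}, \cite[\S3]{Rou}}]\label{prop:KLR}
For each permutation $\sigma$, let $\tau_\sigma$ be the product of crossings
along an arbitrarily chosen reduced expression.
\begin{enumerate}
\item $R\eps(w)$ is a free right $\Q[x,y]$-module with basis
$\{\tau_\sigma\eps(w)\}$.
\item $N\circ N'=\bigoplus_\sigma\tau_\sigma(N\otimes N')$, where $\sigma$ runs
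over the shuffles of the two blocks of positions, and likewise for more factors.
In particular, $\circ$ is exact.
\item For each module $N$, the graded dimensions of the spaces $\eps(w)N$
satisfy the quantum Serre relations. That is,
$E_{i_1}\cdots E_{i_r}\mapsto\dim_q\eps(i_1\cdots i_r)N$ defines a linear
functional on the corresponding weight space of $U_q^+(\mathfrak{sl}_3)$.
\end{enumerate}
\end{prop}

In $R(1,1)$ we have $\tau_1^2=x_1-y_1$. Right multiplication by $\tau_1$
therefore gives exact sequences
\begin{equation}\label{eq:Delta}
0\to\qq P(12)\to P(21)\to\Delta_+\to0,\qquad
0\to\qq P(21)\to P(12)\to\Delta_-\to0.
\end{equation}
Here $\Delta_+$ and $\Delta_-$ are copies of $\Q[z]$ supported on the words $21$
and $12$ respectively. They are generated in degree zero, and $x_1$ and $y_1$
both act by $z$.

Finally we recall the action of KLR algebras on singular Soergel bimodules. On
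triples, write $\E_1^{(k)}=\E^{(k)}\boxtimes\one$ and
$\E_2^{(k)}=\one\boxtimes\E^{(k)}$.

\begin{prop}[{\cite[\S6]{KL3}; see also \cite[\S3]{QR}}]\label{prop:Phi}
For each triple $\mathbf c$ there is an additive functor
$P\mapsto\Phi(P)\one_{\mathbf c}$ from projective KLR modules to $\SSBim$,
commuting with $\qq$, with the following properties.
\begin{enumerate}
\item $\Phi(P\circ P')\cong\Phi(P)\star\Phi(P')$ naturally, and
$\Phi(P(i^{(k)}))\cong\E_i^{(k)}$.
\item $\Sym(\X|\Y)$ acts on $\Phi(P)$ with $\X$ the union of the alphabets on the
$\E_1$-rungs and $\Y$ the union of those on the $\E_2$-rungs.
\item Up to sign, the two injections in \eqref{eq:Delta} are sent to the maps
$1\mapsto1$ from $\E_1\E_2$ to $\E_2\E_1$ and $1\mapsto x_1-y_1$ from
$\E_2\E_1$ to $\E_1\E_2$.
\end{enumerate}
\end{prop}

If $N$ has a finite projective resolution, we write $\Phi(N)$ for the image of
such a resolution. This is well defined up to homotopy equivalence. Since $\circ$
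is exact, $\Phi(N\circ N')\simeq\Phi(N)\star\Phi(N')$.

\section{The colored skein relation}\label{s:skein}

We state the theorem in \S\ref{ss:statement} and construct the filtration in
\S\ref{ss:filtration}. In \S\ref{ss:digons} we apply $\Phi$, which gives the
relation with one crossing removed. That crossing is restored in
\S\ref{ss:proof}.

\subsection{Statement of the relation}\label{ss:statement}

Fix $a,b\geq0$. The two braided webs of the introduction are
\begin{align*}
\MCCS^s_{a,b}&=(\one_a\boxtimes M_{b-s,s})\star
\big((C_{b-s,a}\star C_{a,b-s})\boxtimes\one_s\big)\star(\one_a\boxtimes S_{b-s,s}),\\
\MCS_{a,b}&=(M_{a-b,b}\boxtimes\one_b)\star(\one_{a-b}\boxtimes C_{b,b})\star
(S_{a-b,b}\boxtimes\one_b).
\end{align*}

\begin{defi}
Let $\xi_1,\dots,\xi_b$ be exterior variables, with $\xi_i$ of weight
$\qq^{2i}\ts^{-1}$, and let $\xi_i^*$ be the dual contractions. For a complex $X$
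of $1$-morphisms $(a,b)\to(a,b)$, set
\[
K(X)=\tw_{\sum_ih_i(\X_2-\X_2')\otimes\xi_i^*}
\big(X\otimes\textstyle\bigwedge[\xi_1,\dots,\xi_b]\big).
\]
For a complex of $1$-morphisms $(a,b)\to(b,a)$, define $K'(X)$ in the same way
using $h_i(\X_1-\X_2')$.
\end{defi}

\begin{thm}[Colored skein relation]\label{thm:main}
For all $a,b\geq0$ there is a twist $D$, strictly increasing $s$, such that
\[
\tw_D\Big(\bigoplus_{s=0}^b\qq^{s(b-1)}\ts^s\,\MCCS^s_{a,b}\Big)\simeq
\qq^{b(a-b-1)}\ts^b\,K(\MCS_{a,b}).
\]
\end{thm}

Both sides are the identity when $b=0$, so we assume $b\geq1$ from now on.

\subsection{The filtration}\label{ss:filtration}

Write $R=R(b,b)$ and $A=\Q[x_1,\dots,x_b,y_1,\dots,y_b]$, and put $J=J(\X,\Y)$
and $Z=A/JA$. Consider the modules
\[
P=P(2^{(b)})\circ P(1^{(b)}),\qquad\Pb=P/JP,\qquad
X_s=\Delta_-^{\circ s}\circ\Delta_+^{\circ(b-s)}.
\]
There is exactly one shuffle of $2^b$ and $1^b$ for each word $w$, and it acts on
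$V(b,b)$ by $f\,2^b1^b\mapsto fw$. By Proposition~\ref{prop:KLR}(2) it follows
that $P\cong\qq^{-b(b-1)}V(b,b)$. Thus $\Pb$ consists of one copy of $Z$ for
each word.

We shall examine modules only at the $b+1$ words
\[
w_s=1^s2^b1^{b-s}\qquad(0\leq s\leq b).
\]
Put $\eps_s=\eps(w_s)$ and $\eps=\sum_s\eps_s$. Let $H_s\subset\eps_sR\eps_s$ be
the nil-Hecke algebra of the group
$G_s=\mathfrak S_s\times\mathfrak S_b\times\mathfrak S_{b-s}$, generated by $A$
and the crossings inside the three blocks of $w_s$. As $\inv(w_s)=sb$, we have
an isomorphism of $H_s$-modules
\begin{equation}\label{eq:Pb}
\eps_s\Pb\cong\qq^{sb-b(b-1)}Z.
\end{equation}
Call a module $N$ \emph{concentrated at $s$} if $\eps_rN=0$ for all $r\neq s$.

\begin{lem}\label{lem:words}\leavevmode
\begin{enumerate}
\item $R\eps R=R$.
\item If $r<s$, then $\eps_rR\eps_s$ annihilates $\Pb$.
\item If $N$ and $N'$ are concentrated at $s$ and $\eps_sN\cong\eps_sN'$ as
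$H_s$-modules, then $N\cong N'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The monomials $E_1^sE_2^bE_1^{b-s}$ span their weight space in
$U_q^+(\mathfrak{sl}_3)$, since up to scalars they form its canonical basis; see
\cite{Lus} or \cite[\S2.2]{Sto}. By Proposition~\ref{prop:KLR}(3), a module
annihilated by $\eps$ is zero. Apply this to $R/R\eps R$.

For (2) and (3), let $\rho_s=\tau_{s+b-1}\cdots\tau_s\eps_s\in\eps_{s-1}R\eps_s$
be the element that carries the last letter of the first block across all the
$2$'s, and put $\rho_0=0$. We claim that
\begin{equation}\label{eq:factor}
\eps_rR\eps_s\subset R\rho_sH_s\quad(r<s),\qquad\qquad
\eps_sR\eps_s\subset H_s+R\rho_sH_s.
\end{equation}
Let $\sigma\notin G_s$ be a permutation that takes $w_s$ to $w_r$, where
$r\leq s$. It must move some letter of the first block to the right of all the
$2$'s. Take the last such letter, in position $p\leq s$. Then $\sigma$ reverses
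its order with each of the letters in positions $p+1,\dots,s+b$. Hence $\sigma$
has a reduced expression that first moves this letter to position $s+b$. With
this choice, $\tau_\sigma\eps_s\in R\rho_sH_s$. The claim now follows from
Proposition~\ref{prop:KLR}(1).

(2) The element $\rho_s$ acts on $V(b,b)$ by
$fw_s\mapsto\prod_j(x_s-y_j)f\,w_{s-1}$. In $Z$ we have
$\prod_j(x_s-y_j)=\prod_j(x_s-x_j)=0$. So $\rho_s$ annihilates $\Pb$, and
\eqref{eq:factor} applies.

(3) We have $\eps N=\eps_sN$. Both $\rho_s$ and the spaces $\eps_rR\eps_{r'}$
with $(r,r')\neq(s,s)$ act on it by zero, and the same holds for $N'$. By
\eqref{eq:factor}, the given isomorphism $\eps N\cong\eps N'$ is therefore
$\eps R\eps$-linear. By (1), the functor $N\mapsto\eps N$ is a Morita
equivalence.
\end{proof}

\begin{lem}\label{lem:Xs}
The module $X_s$ is concentrated at $s$, and as $H_s$-modules
\[
\eps_sX_s\cong\qq^{-b(b-1)}[s]![b-s]!\cdot Z.
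\]
\end{lem}

\begin{proof}
Let $v$ be the generator of $X_s$. It lies on the word $(12)^s(21)^{b-s}$, and
$x_iv=y_iv=z_iv$. By Proposition~\ref{prop:KLR}(2),
$X_s=\bigoplus_\sigma\tau_\sigma\Q[z_1,\dots,z_b]v$, where $\sigma$ runs over the
permutations that preserve the order within each of the $b$ pairs. If such a
$\sigma$ produces the word $w_r$, then the $1$ of every pair $12$ lands in the
first block and the $1$ of every pair $21$ lands in the last. Hence $r=s$.

Let $\pi$ be the permutation that produces $w_s$ without changing the order of
equal letters. It consists of $n=\binom s2+\binom{b-s}2$ mixed crossings, so
$\tau_\pi v$ has degree $n$ and is annihilated by each $x_i-y_i$. The
permutations in the sum that produce $w_s$ are exactly the $g\pi$ with
$g\in G_s$. Their lengths are $\ell(g)+\ell(\pi)$, because $\pi$ reverses only
pairs of unequal letters and $g$ only pairs of equal ones. Therefore
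\[
\eps_sX_s=\bigoplus_{g\in G_s}\tau_g\Q[z]\,\tau_\pi v\cong\qq^nH_s\otimes_A\Q[z],
\]
where $A$ acts on $\Q[z]=\Q[z_1,\dots,z_b]$ by $x_i,y_i\mapsto z_i$.

Let $\Lambda=A^{G_s}$, and let $\ell=n+\binom b2$ be the length of the longest
element of $G_s$. Its Demazure operator $\partial$ makes $A$ a Frobenius
extension of $\Lambda$. Thus $f\otimes f'\mapsto f\partial f'$ is an isomorphism
of $(H_s,A)$-bimodules from $\qq^{-2\ell}A\otimes_\Lambda A$ to
$\End_\Lambda(A)=H_s$, and
\[
\eps_sX_s\cong\qq^{n-2\ell}A\otimes_\Lambda\Q[z].
\]
Finally, $\Q[z]$ is free over
$\Lambda/J\Lambda=\Sym(z_1,\dots,z_s|z_{s+1},\dots,z_b)$, of graded rank
$q^n[s]![b-s]!$. Since $2n-2\ell=-b(b-1)$, the formula follows.
\end{proof}

We can now prove Theorem~\ref{thm:introfilt}.

\begin{thm}\label{thm:filt}
Let $\Pb_{\geq s}=\sum_{r\geq s}R\eps_r\Pb$ and $N_s=\Pb_{\geq s}/\Pb_{\geq s+1}$.
Then $\Pb=\Pb_{\geq0}\supset\cdots\supset\Pb_{\geq b+1}=0$, and
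\[
[s]![b-s]!\cdot N_s\cong\qq^{sb}X_s.
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:words}(1) gives $\Pb_{\geq0}=\Pb$. The space $\eps_r\Pb_{\geq s}$
equals $\eps_r\Pb$ for $r\geq s$ by definition, and it is zero for $r<s$ by
Lemma~\ref{lem:words}(2). So $N_s$ is concentrated at $s$, with
$\eps_sN_s=\eps_s\Pb$. Compare \eqref{eq:Pb} with Lemma~\ref{lem:Xs} and apply
Lemma~\ref{lem:words}(3).
\end{proof}

\begin{exa}(2-colored case)
For $b=2$, the table lists $(1-q^2)^2\dim_q\eps(w)N$. The last three rows add up
to the first.
\[
\begin{array}{c|cccccc}
N& 2211&2121&2112&1221&1212&1122\\\hline
\rule{0pt}{11pt}\Pb&q^{-1}[2]&[2]&q[2]&q[2]&q^2[2]&q^3[2]\\
N_0&q^{-1}[2]&q^{-1}&0&0&0&0\\
N_1&0&q&q[2]&q[2]&q&0\\
N_2&0&0&0&0&q^3&q^3[2]
\end{array}
\]
\end{exa}

\subsection{Threaded digons}\label{ss:digons}

Define two complexes of $1$-morphisms $(a,b)\to(b,a)$ by
\begin{align*}
T_s&=(M_{b-s,s}\boxtimes\one_a)\star(\one_{b-s}\boxtimes C^\vee_{a,s})\star
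(C_{a,b-s}\boxtimes\one_s)\star(\one_a\boxtimes S_{b-s,s}),\\
L&=(\one_b\boxtimes M_{a-b,b})\star(S_{b,a-b}\boxtimes\one_b).
\end{align*}
In $T_s$, the $b$-colored strand splits in two and the parts pass on opposite
sides of the $a$-colored strand. The web $L$ has a single rung and is zero if
$a<b$.

We apply $\Phi$ at the triple $(0,a,b)$. Modules over $R$ then give complexes of
$1$-morphisms $(0,a,b)\to(b,a,0)$, that is, $(a,b)\to(b,a)$. The $\E_1$-rungs
merge into the outgoing $b$-colored edge, and the $\E_2$-rungs split off from the
incoming one. So $\X$ acts as $\X_1$ and $\Y$ acts as $\X_2'$. Note also that
$\Phi(P)\cong\E_2^{(b)}\E_1^{(b)}\one_{0,a,b}=L$.

\begin{lem}\label{lem:Ns}
The module $N_s$ has a finite projective resolution, and
$\Phi(N_s)\simeq\qq^{sb+b-s}\ts^{s-b}\,T_s$.
\end{lem}

\begin{proof}
The module $X_s$ has a finite projective resolution by \eqref{eq:Delta} and
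exactness of $\circ$. A shift of $N_s$ is a summand of $X_s$, so $N_s$ has one
too.

Let $U_+\colon(k,a,l)\to(k+1,a,l-1)$ be the complex that splits a $1$-colored
strand off the last edge, carries it across the $a$-colored edge by $C_{a,1}$,
and merges it into the first edge. Define $U_-$ in the same way using
$C^\vee_{a,1}$. Putting $B$ or $B'$ in place of the crossing gives the ladder
$\E_1\E_2$ or $\E_2\E_1$ respectively. Thus \eqref{eq:thin}, \eqref{eq:Delta} and
Proposition~\ref{prop:Phi}(3) show that
\[
\Phi(\Delta_+)\simeq\qq\ts^{-1}U_+,\qquad\Phi(\Delta_-)\simeq U_-.
\]

In $U_-^{\star s}\star U_+^{\star(b-s)}\one_{0,a,b}$, the $b$-colored edge splits
into $b$ thin strands. The first $b-s$ of them cross the $a$-colored edge
positively, the others cross it negatively, and then all merge again. By
associativity, we may first split into edges colored $b-s$ and $s$, and merge
these two edges last. Slide the remaining splits across the $a$-colored edge
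and remove the resulting digons. This leaves $[s]![b-s]!\cdot T_s$. By
Theorem~\ref{thm:filt},
\[
[s]![b-s]!\cdot\Phi(N_s)\simeq\qq^{sb}\Phi(X_s)\simeq
[s]![b-s]!\cdot\qq^{sb}(\qq\ts^{-1})^{b-s}\,T_s,
\]
and Lemma~\ref{lem:cancel} removes the factorials.
\end{proof}

\begin{prop}\label{prop:rung}
There is a twist $D'$, strictly increasing $s$, such that
\[
\qq^{-b}\ts^bK'(L)\simeq\tw_{D'}\Big(\bigoplus_{s=0}^b\qq^{s(b-1)}\ts^s\,T_s\Big).
\]
\end{prop}

\begin{proof}
We resolve $\Pb$ in two ways. First, $P$ is free over $\Sym(\X|\Y)$, and
$h_1(\X-\Y),\dots,h_b(\X-\Y)$ is a regular sequence generating $J$. Its Koszul
complex on $P$ is therefore a projective resolution of $\Pb$, and $\Phi$ sends
this resolution to $K'(L)$.

Second, apply the horseshoe lemma to the filtration of Theorem~\ref{thm:filt}.
This gives a resolution of $\Pb$ that is a twist of the sum of resolutions of the
$N_s$. The twist strictly increases $s$, because each $\Pb_{\geq s}$ is a
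submodule.

Any two projective resolutions are homotopy equivalent, so $K'(L)$ is equivalent
to a one-sided twist of $\bigoplus_s\Phi(N_s)$. Now use Lemmas~\ref{lem:Ns}
and~\ref{lem:perturb}, and shift by $\qq^{-b}\ts^b$.
\end{proof}

The same resolutions show that symmetric polynomials slide through a crossing.
This is well known; see \cite[Proposition 5.7]{RW}.

\begin{cor}\label{cor:slide}
Every element of $J(\X_1,\X_2')$ acts null-homotopically on $C^\vee_{a,b}$.
\end{cor}

\begin{proof}
The ideal $J$ annihilates $N_b$, so its elements act null-homotopically on a
projective resolution of $N_b$. By Lemma~\ref{lem:Ns}, $\Phi(N_b)$ is equivalent
to a shift of $T_b=C^\vee_{a,b}$.
\end{proof}

\subsection{Proof of the relation}\label{ss:proof}

It remains to compose Proposition~\ref{prop:rung} with the crossing $C_{b,a}$.

\begin{lem}\label{lem:restore}
We have
\[
C_{b,a}\star T_s\simeq\MCCS^s_{a,b}\qquad\text{and}\qquad
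C_{b,a}\star K'(L)\simeq\qq^{b(a-b)}K(\MCS_{a,b}).
\]
\end{lem}

\begin{proof}
For the first equivalence, slide the merge of $T_s$ through $C_{b,a}$ and cancel
$C_{s,a}$ against $C^\vee_{a,s}$.

Both sides of the second vanish when $a<b$, so let $a\geq b$. A fork slide
followed by a twist move gives
\begin{align*}
C_{b,a}\star L&\simeq(M_{a-b,b}\boxtimes\one_b)\star(\one_{a-b}\boxtimes C_{b,b})
\star\big((C_{b,a-b}\star S_{b,a-b})\boxtimes\one_b\big)\\
&\simeq\qq^{b(a-b)}\MCS_{a,b}.
\end{align*}
Put $Y=\qq^{b(a-b)}C^\vee_{a,b}\star\MCS_{a,b}$. By invertibility there are
mutually inverse homotopy equivalences $\phi\colon Y\to L$ and
$\psi\colon L\to Y$.

Let $\mathbb D$ be the alphabet on the $b$-colored edge between the two factors
of $Y$. Then $\qq^{b(a-b)}C^\vee_{a,b}\star K(\MCS_{a,b})$ is the Koszul complex
of the endomorphisms $g_i=h_i(\mathbb D-\X_2')$ of $Y$. It is one-sided with
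respect to exterior degree. By Lemma~\ref{lem:perturb}, it is equivalent to a
twist of $L\otimes\bigwedge[\xi_1,\dots,\xi_b]$. Since $L$ lies in a single
homological degree, that twist can only lower exterior degree by exactly one. So
it equals $\sum_i\phi g_i\psi\otimes\xi_i^*$.

Let $f_i=h_i(\X_1-\X_2')$. The difference $f_i-g_i$ lies in the ideal generated
by $J(\X_1,\mathbb D)$, so it is null-homotopic on $Y$ by
Corollary~\ref{cor:slide}. As $f_i$ commutes with bimodule maps, we get
homotopies $\phi g_i\psi\sim\phi f_i\psi=f_i\phi\psi\sim f_i$. Homotopic
endomorphisms of $L$ are equal, so $\phi g_i\psi=f_i$. Hence
\[
\qq^{b(a-b)}C^\vee_{a,b}\star K(\MCS_{a,b})\simeq K'(L),
\]
and we compose with $C_{b,a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:restore} and Proposition~\ref{prop:rung},
\begin{align*}
\qq^{b(a-b-1)}\ts^bK(\MCS_{a,b})&\simeq C_{b,a}\star\qq^{-b}\ts^bK'(L)\\
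&\simeq\tw_{\mathrm{id}\star D'}\Big(\bigoplus_{s=0}^b\qq^{s(b-1)}\ts^s\,
C_{b,a}\star T_s\Big).
\end{align*}
By Lemmas~\ref{lem:restore} and~\ref{lem:perturb}, we may replace each
$C_{b,a}\star T_s$ by $\MCCS^s_{a,b}$, and the new twist still strictly increases
$s$.
\end{proof}

\appendix

\section{The shifted Rickard complex}\label{s:shifted}

Let $W_k=\F^{(k)}\E^{(k)}\one_{a,b}$, and let $\chi^+\colon W_k\to W_{k-1}$ be
the thin cap of \cite{KLMS}. The shifted Rickard complex is
\[
\MCSmin_{a,b}=\Big(W_b\xrightarrow{\chi^+}\qq^{-(a-b+1)}\ts\,W_{b-1}
\xrightarrow{\chi^+}\cdots\xrightarrow{\chi^+}\qq^{-b(a-b+1)}\ts^b\,W_0\Big).
\]
Theorem~1.1 of \cite{HRW} also names $K(\MCSmin_{a,b})$ as a model for the two
sides of the skein relation. Since $K$ preserves homotopy equivalences, this
follows from Theorem~\ref{thm:main} once we know that
$\MCSmin_{a,b}\simeq\MCS_{a,b}$. That equivalence is independent of the skein
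relation. As is observed in \cite[\S2.6]{HRW}, each of its two cases comes from
an earlier result.

Suppose that $a\geq b$. In the present normalization, Cautis's
\cite[Proposition 4.5]{Cau} states that
$\E^{(a-b)}\star C_{a,b}\simeq\qq^{b(a-b)}\MCSmin_{a,b}$. He works over
$\mathbb C$, but the equivalence descends to $\Q$, since being a homotopy
equivalence is an open condition on the finite-dimensional space of chain maps.
On the other hand, a fork slide and a twist move give
$\E^{(a-b)}\star C_{a,b}\simeq\qq^{b(a-b)}\MCS_{a,b}$.

Suppose that $a<b$, so that $\MCS_{a,b}=0$. Let $\chi_r^-\colon W_k\to W_{k+1}$ be
the thin cup with $r\geq0$ dots. The square flop relation
\cite[Lemma 4.6.4]{KLMS} states that, on each $W_k$,
\[
\pm\chi^+\chi_r^-\pm\chi_r^-\chi^+=
\sum_{i+j+l=a-b+r+1}h_i(\mathbb M)\,h_j(\mathbb M')\,\beta_l .
\]
Here $\mathbb M$ and $\mathbb M'$ are the alphabets on the two rungs, and
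$\beta_l$ is a bubble of degree $2l$ with $\beta_0=1$. For $r=b-a-1$ the
right-hand side is the identity. So $\Hom(W,\MCSmin_{a,b})$ is acyclic for every
bimodule $W$, and the bounded complex $\MCSmin_{a,b}$ is contractible.

\begin{thebibliography}{KLMS}

\bibitem[BH]{BH} A.~Beliakova and K.~Habiro, \emph{A categorification of the
ribbon element in quantum $\mathfrak{sl}(2)$}, arXiv:1304.4750.

\bibitem[BKM]{BKM} J.~Brundan, A.~Kleshchev and P.~J.~McNamara, \emph{Homological
properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J.
\textbf{163} (2014), 1353--1404.

\bibitem[BKS]{BKS} D.~Buursma, A.~Kleshchev and D.~J.~Steinberg,
\emph{Resolutions of standard modules over KLR algebras of type $A$},
arXiv:1906.11376.

\bibitem[Cau]{Cau} S.~Cautis, \emph{Clasp technology to knot homology via the
affine Grassmannian}, Math. Ann. \textbf{363} (2015), 1053--1115.

\bibitem[CK]{CK} S.~Cautis and J.~Kamnitzer, \emph{Braiding via geometric Lie
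algebra actions}, Compos. Math. \textbf{148} (2012), 464--506.

\bibitem[CKL]{CKL} S.~Cautis, J.~Kamnitzer and A.~Licata, \emph{Derived
equivalences for cotangent bundles of Grassmannians via categorical
$\mathfrak{sl}_2$ actions}, J. Reine Angew. Math. \textbf{675} (2013), 53--99.

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for
symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. (2)
\textbf{167} (2008), 245--298.

\bibitem[HRW]{HRW} M.~Hogancamp, D.~E.~V.~Rose and P.~Wedrich, \emph{A skein
relation for singular Soergel bimodules}, arXiv:2107.08117.

\bibitem[Kat]{Kat} S.~Kato, \emph{Poincar\'e--Birkhoff--Witt bases and
Khovanov--Lauda--Rouquier algebras}, Duke Math. J. \textbf{163} (2014), 619--663.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Triply-graded link homology and Hochschild
homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007), 869--885.

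\bibitem[KL1]{KL1} M.~Khovanov and A.~D.~Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory \textbf{13} (2009),
309--347.

\bibitem[KL3]{KL3} M.~Khovanov and A.~D.~Lauda, \emph{A categorification of
quantum $\mathfrak{sl}(n)$}, Quantum Topol. \textbf{1} (2010), 1--92.

\bibitem[KLMS]{KLMS} M.~Khovanov, A.~D.~Lauda, M.~Mackaay and M.~Sto\v{s}i\'c,
\emph{Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$},
Mem. Amer. Math. Soc. \textbf{219} (2012), no.~1029. The square flop is
Lemma~4.16 in arXiv:1006.2866.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[MSV]{MSV} M.~Mackaay, M.~Sto\v{s}i\'c and P.~Vaz, \emph{The
$1,2$-coloured HOMFLY-PT link homology}, Trans. Amer. Math. Soc. \textbf{363}
(2011), 2091--2124.

\bibitem[Mar]{Mar} M.~Markl, \emph{Ideal perturbation lemma}, Comm. Algebra
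\textbf{29} (2001), 5209--5232.

\bibitem[QR]{QR} H.~Queffelec and D.~E.~V.~Rose, \emph{The $\mathfrak{sl}_n$ foam
$2$-category: a combinatorial formulation of Khovanov--Rozansky homology via
categorical skew Howe duality}, Adv. Math. \textbf{302} (2016), 1251--1339.

\bibitem[RW]{RW} D.~E.~V.~Rose and P.~Wedrich, \emph{Deformations of colored
$\mathfrak{sl}_N$ link homologies via foams}, Geom. Topol. \textbf{20} (2016),
3431--3517.

\bibitem[Rou]{Rou} R.~Rouquier, \emph{$2$-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Sto]{Sto} M.~Sto\v{s}i\'c, \emph{Indecomposable $1$-morphisms of
$\dot{\mathcal U}_3^+$ and the canonical basis of $U_q^+(\mathfrak{sl}_3)$},
arXiv:1105.4458.

\bibitem[Tub]{Tub} D.~Tubbenhauer, \emph{$\mathfrak{gl}_n$-webs, categorification
and Khovanov--Rozansky homologies}, arXiv:1404.5752.

\bibitem[Wan]{Wan} J.~Wang, \emph{The minimal Rickard complexes of braids on two
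strands}, arXiv:2510.13764.

\bibitem[WW]{WW} B.~Webster and G.~Williamson, \emph{A geometric construction of
colored HOMFLYPT homology}, Geom. Topol. \textbf{21} (2017), 2557--2600.

\bibitem[Wil]{Wil} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math.
Res. Not. (2011), no.~20, 4555--4632.

\end{thebibliography}

\end{document}
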